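\documentclass{amsart}

\usepackage{amssymb,amsmath,a4wide}

\newenvironment{claim}[1]
    {\par\addvspace{\medskipamount}\noindent\emph{#1.}\em\ \ignorespaces}
    {\normalfont\par\addvspace{\medskipamount}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbf B}
\newcommand{\At}{\widetilde{\mathbf A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wind}{wd}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}

\title[Imprimitive braid groups are Garside groups]
{Braid groups of imprimitive complex reflection groups are Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

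\begin{document}

\begin{abstract}
Corran, Lee and Lee constructed a quasi-Garside structure, with infinitely many atoms,
on the complex braid group $B(de,e,r)$ for $d,r\ge 2$.
We prove that each of these groups has a Garside structure of finite type.
It is given by an explicit positive presentation with $r^2$ generators and quadratic relations.
Its simple elements form the lattice of noncrossing partitions of type $\BB_r$,
which we realize as an interval in $G(de,e,r)$, and its height is the least possible.
We also show that $B(de,e,r)$ and $B(de',e',r)$ are isomorphic if and only if $e'\equiv\pm e \pmod r$,
whereas their profinite completions are isomorphic if and only if $\gcd(e,r)=\gcd(e',r)$.
This settles a case of the isomorphism problem left open by Callegaro and Marin,
and answers a question of Marin in the negative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

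\subsection{Complex braid groups and Garside structures}

By the classification of Shephard and Todd~\cite{ST54}, an irreducible finite complex reflection group
either belongs to the series $G(de,e,r)$ or is one of the groups $G_4,\ldots,G_{37}$.
Here $G(de,e,r)$ consists of the monomial matrices of size $r$ whose nonzero entries are
$de$-th roots of unity and have a $d$-th root of unity as their product.
Brou\'e, Malle and Rouquier~\cite{BMR98} studied the associated braid groups $B(de,e,r)$,
and showed that they do not depend on $d$ as long as $d\ge 2$.

A basic problem is to decide which complex braid groups are Garside groups.
In this paper a Garside structure always has finitely many simple elements, as in~\cite{DP99};
without this condition we speak of a quasi-Garside structure.
Bessis~\cite{Bes15} gave a positive answer for all well-generated reflection groups,
which include $G(e,e,r)$ and $G(d,1,r)$.
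The answer is also positive in rank two, by~\cite{Ban76,DP99}.
This leaves $G_{31}$ and the groups $G(de,e,r)$ with $d,e\ge 2$ and $r\ge 3$.

For the groups $B(de,e,r)$ with $d,r\ge2$, the following is known.
\begin{enumerate}
\item
(Corran, Lee and Lee~\cite{CLL15})
Every $B(de,e,r)$ has a positive homogeneous presentation that gives a quasi-Garside structure.
It has infinitely many atoms.
\item
(Callegaro and Marin~\cite{CM14})
If $e\equiv\pm1\pmod r$, then $B(de,e,r)$ is isomorphic to the Artin group $B(\BB_r)$,
and is therefore a Garside group.
\item
(Haettel and Huang~\cite{HH23})
The product of the affine Artin group $B(\At_{r-1})$ with $\Z$ is a Garside group.
This is $B(de,e,r)$ for $e\equiv 0\pmod r$.
\end{enumerate}
To our knowledge no Garside structure was known for any other residue of $e$ modulo $r$,
the first such group being $B(4,2,4)$.
For lack of one, these groups are handled as finite index subgroups of $B(\BB_r)$;
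see for instance~\cite{GM22}.

\subsection{Outline and main results}

We prove that $B(de,e,r)$ is a Garside group for all $d,r\ge 2$ and $e\ge 1$.
Consequently the braid group of every irreducible complex reflection group
is a Garside group, with the possible exception of $G_{31}$, which we do not treat.

In \S\ref{sec:prelim} we collect the facts that we need about $B(de,e,r)$ and about
the dual braid monoid of type $\BB_r$.

In \S\ref{sec:garside} we give a presentation of $B(de,e,r)$ with $r^2$ generators and quadratic relations,
and show that it defines a Garside monoid with $\binom{2r}{r}$ simple elements
(Theorem~\ref{thm:main}).
The proof rests on a general and elementary construction (Theorem~\ref{thm:twist}):
certain finite index subgroups of a Garside group are in bijection with the whole group,
in such a way that the Garside structure can be transported, although the bijection is not a homomorphism.
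We then show that the new monoid is the monoid of an interval in the finite group $G(de,e,r)$
(Theorem~\ref{thm:interval}).

In \S\ref{sec:appl} we determine all the Garside elements of $B(de,e,r)$,
and show that the new structure has minimal height.
One feature of the presentation in~\cite{CLL15} is lost: when $e\ge 2$, $r$ of our generators
are not braid reflections. We show that this is unavoidable at minimal height.
We then classify the groups $B(de,e,r)$ up to isomorphism (Theorem~\ref{thm:iso})
and, in each rank, up to isomorphism of profinite completions (Theorem~\ref{thm:profinite}).
The two classifications differ, so complex braid groups are not determined by their finite quotients.

\smallskip
\emph{Notations.} \
Throughout, $d,r\ge 2$. We write $e\wedge r$ for $\gcd(e,r)$, $\zeta_m$ for $\exp(2\pi\sqrt{-1}/m)$,
and $\widehat G$ for the profinite completion of a group $G$.

\section{Preliminary material}
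\label{sec:prelim}

\subsection{Garside groups}

Our references for this subsection are~\cite{DP99,DDGKM15}.

\begin{definition}\label{def:garside}
A monoid $M$ is a \emph{Garside monoid} with \emph{Garside element} $\Delta$ if
\begin{enumerate}
\item $M$ is cancellative on both sides;
\item the decompositions of any given element into nontrivial factors have bounded length;
\item left divisibility and right divisibility are lattice orders on $M$;
\item the left divisors and the right divisors of $\Delta$ form the same finite set, which generates $M$.
\end{enumerate}
\end{definition}

Such a monoid embeds in its group of fractions $G$.
We then write $M=G^+$ and call $(G,G^+,\Delta)$ a \emph{Garside group}.
The divisors of $\Delta$ are the \emph{simple elements},
and the minimal nontrivial elements of $G^+$ are the \emph{atoms}.
The \emph{height} of the structure is the greatest length of a decomposition of $\Delta$ into nontrivial factors.
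For $g,h\in G$, put
$$
g\le_L h \iff g^{-1}h\in G^+,\qquad g\le_R h\iff hg^{-1}\in G^+.
$$
The automorphism $\kappa(g)=\Delta^{-1}g\Delta$ maps $G^+$ onto itself,
and permutes the simple elements and the atoms.
In particular some positive power of $\Delta$ is central.
Every positive power of $\Delta$ is again a Garside element of $G^+$.

\subsection{The braid groups $B(\BB_r)$ and $B(de,e,r)$}
\label{ssec:Bdeer}

The Artin group $B(\BB_r)$ has generators $b_1,\ldots,b_r$ and relations
$$
b_1b_2b_1b_2=b_2b_1b_2b_1,\qquad
b_ib_{i+1}b_i=b_{i+1}b_ib_{i+1}\ \ (2\le i<r),\qquad
b_ib_j=b_jb_i\ \ (|i-j|>1).
$$
The \emph{winding number} $\wind\colon B(\BB_r)\to\Z$ is the homomorphism with
$\wind(b_1)=1$ and $\wind(b_j)=0$ for $j\ge 2$.
For $m\ge 2$, let $\pi_m\colon B(\BB_r)\to G(m,1,r)$ be the homomorphism which sends $b_1$ to
$\operatorname{Diag}(\zeta_m,1,\ldots,1)$ and $b_j$, $j\ge2$, to the permutation matrix of $(j-1\ \ j)$.
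Set
$$
\eps=b_r\cdots b_2b_1,\qquad \lambda=\eps^e,\qquad K=\ker(\wind).
$$
An element of a group is \emph{periodic} if some nonzero power of it is central.
The next theorem gathers results of~\cite{BMR98,KP02,CLL15}.
All of them can be found in~\cite[\S\S3--5]{CLL15}.

\begin{theorem}\label{thm:known}
Let $e\ge 1$.
\begin{enumerate}
\item
$B(de,e,r)=\{\,g\in B(\BB_r)\mid \wind(g)\in e\Z\,\}$,
and the natural map onto $G(de,e,r)$ is the restriction of $\pi_{de}$.
\item
$B(de,e,r)$ has a homogeneous presentation on the generators
$z=b_1^e$, $t_i=b_1^{-i}b_2b_1^i$ $(i\in\Z)$ and $s_j=b_j$ $(3\le j\le r)$.
Its quotient by the relations $z^d=t_0^2=t_1^2=s_j^2=1$ is $G(de,e,r)$.
Moreover $\lambda=z(At_e)(At_{e-1})\cdots(At_1)$, where $A=s_r\cdots s_3$.
\item
The group $K$ is free of rank two if $r=2$.
If $r\ge3$, it is the Artin group $B(\At_{r-1})$,
and conjugation by $\eps$ permutes its Artin generators cyclically.
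\item
The center of $B(de,e,r)$ is generated by $\lambda^{r/(e\wedge r)}$.
In particular the center of $B(\BB_r)$ is generated by $\eps^r$.
\item
The periodic elements of $B(de,e,r)$ are the conjugates in $B(de,e,r)$ of the powers of $\lambda$.
\end{enumerate}
\end{theorem}

By a \emph{braid reflection} of $B(de,e,r)$ we mean a conjugate of one of the generators in~(2).

\subsection{The dual braid monoid of type $\BB_r$}
\label{ssec:dual}

Let $\ell_T$ be the word length on the Coxeter group $G(2,1,r)$ with respect to the set $T$ of all its reflections.
Order this group by declaring $u\preceq v$ when $\ell_T(u)+\ell_T(u^{-1}v)=\ell_T(v)$,
and let $NC(\BB_r)$ be the interval between $1$ and $\pi_2(\eps)$.

\begin{theorem}[\cite{Bes03,BW02}]\label{thm:dual}
There is a Garside structure $(B(\BB_r),B^*(\BB_r),\eps)$, having $b_1,\ldots,b_r$ among its atoms,
with the following properties.
\begin{enumerate}
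\item
The map $\pi_2$ induces a bijection from the atoms onto $T$,
and an isomorphism from the simple elements, ordered by $\le_L$, onto $NC(\BB_r)$.
\item
A product of atoms equals $\eps$ if and only if it has $r$ factors and its image under $\pi_2$ is $\pi_2(\eps)$.
\item
The monoid $B^*(\BB_r)$ is presented by its atoms and the relations $xy=x'y'$, where
$\pi_2(xy)=\pi_2(x'y')$ is an element of $NC(\BB_r)$ of length two.
\end{enumerate}
\end{theorem}

In~\cite{Bes03} the $b_i$ are multiplied in a different order, but this is immaterial.
One passes from one order to another by commutations and by moving the first letter $b$ to the end.
The latter move replaces the monoid $M$ by $b^{-1}Mb$.
Each $b_i$ remains an atom, because $bb_ib^{-1}$ is an atom of $M$ by~(3).

\subsubsection{Atoms and relations}

Extend the standard basis $v_1,\ldots,v_r$ to a family $(v_i)_{i\in\Z}$ by the rule $v_{i+r}=-v_i$.
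Then $\pi_2(\eps)v_i=v_{i-1}$ for all $i$.
For integers $i<j<i+r$, let $a_{i,j}$ be the atom whose image exchanges $v_i$ and $v_j$.
For $i\in\Z$, let $c_i$ be the atom whose image negates $v_i$.
Thus $a_{i+r,j+r}=a_{i,j}$ and $c_{i+r}=c_i$, and up to these identifications
we have listed each of the $r^2$ atoms once.
We have $b_1=c_1$ and $b_j=a_{j-1,j}$ for $j\ge2$.
By Theorem~\ref{thm:dual}(1), the automorphism $\kappa(g)=\eps^{-1}g\eps$ acts by
\begin{equation}\label{eq:shift}
\kappa(a_{i,j})=a_{i+1,j+1},\qquad \kappa(c_i)=c_{i+1}.
\end{equation}

Place $v_1,\ldots,v_{2r}$ in this order at the vertices of a regular polygon.
Taking orbits identifies $NC(\BB_r)$ with Reiner's lattice of centrally symmetric noncrossing partitions
of the vertices, which has $\binom{2r}{r}$ elements~\cite{Rei97,BW02}.
Each block is permuted cyclically in the direction of decreasing indices.
For an element of length two, the nontrivial blocks are either two symmetric pairs of chords,
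or a symmetric pair of triangles, or a symmetric pair of chords and a diameter, or a rectangle.
These elements have two, three, two and four factorizations into two reflections, respectively.
So the relations in Theorem~\ref{thm:dual}(3) are as follows (compare~\cite{Pic02}):
$$
\begin{array}{lll}
(D_1) & a_{i,j}a_{k,l}=a_{k,l}a_{i,j} & \mbox{for $i<j<k<l<i+r$ or $i<k<l<j<i+r$},\\
(D_2) & a_{j,k}a_{i,j}=a_{i,j}a_{i,k}=a_{i,k}a_{j,k} & \mbox{for $i<j<k<i+r$},\\
(D_3) & a_{i,j}c_k=c_ka_{i,j} & \mbox{for $i<j<k<i+r$},\\
(D_4) & a_{i,j}c_i=a_{j,i+r}c_j=c_ja_{i,j} & \mbox{for $i<j<i+r$}.
\end{array}
$$
The fourth factorization of a rectangle, namely $c_ia_{j,i+r}$,
appears in $(D_4)$ for the pair $(j,i+r)$.

By \eqref{eq:shift} and $(D_2)$, every $c_i$ is conjugate to $b_1$ and every $a_{i,j}$ is conjugate to $b_2$.
Hence
\begin{equation}\label{eq:wd}
\wind(a_{i,j})=0,\qquad \wind(c_i)=1,\qquad \wind(\eps)=1.
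\end{equation}

\subsubsection{Images of the atoms in $G(m,1,r)$}
\label{sssec:images}

Let $m\ge2$ and $1\le i<j\le r$.
By $(D_2)$, the atom $a_{i,j}$ lies in the subgroup generated by $b_2,\ldots,b_r$.
So $\pi_m(a_{i,j})$ does not depend on $m$, and is the permutation matrix of $(i\ j)$.
By $(D_4)$, we have $c_j=a_{1,j}c_1a_{1,j}^{-1}$ and $a_{j,i+r}=c_i^{-1}a_{i,j}c_i$.
Hence $\pi_m(c_j)$ is the diagonal reflection with $\zeta_m$ in position $j$,
and $\pi_m(a_{j,i+r})$ is a reflection which does not fix the vector $(1,\ldots,1)$.

\section{A Garside structure on the braid group $B(de,e,r)$}
\label{sec:garside}

\subsection{Quadratic presentation of $B(de,e,r)$}

For $i\in\Z$, set
$$
y_i=c_i\,\eps^{e-1}.
$$
By~\eqref{eq:wd}, the elements $a_{i,j}$ and $y_i$ belong to $B(de,e,r)$.
Let $B^*(de,e,r)$ be the submonoid which they generate.
The following is our main result. Its proof is given in \S\ref{sssec:proof}.

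\begin{theorem}\label{thm:main}
Let $d,r\ge 2$ and $e\ge 1$. Then $(B(de,e,r),B^*(de,e,r),\lambda)$ is a Garside group.
It has $r^2$ atoms, $\binom{2r}{r}$ simple elements and height $r$,
and its lattice of simple elements is isomorphic to $NC(\BB_r)$.
Both the monoid $B^*(de,e,r)$ and the group $B(de,e,r)$ have the following presentation,
whose generators are the atoms:
\begin{itemize}
\item Generators: $a_{i,j}$ for $i<j<i+r$ and $y_i$ for $i\in\Z$,
with the conventions $a_{i+r,j+r}=a_{i,j}$ and $y_{i+r}=y_i$;
\item Relations:\\
$\begin{array}{lll}
(N_1) & a_{i,j}a_{k,l}=a_{k,l}a_{i,j} & \mbox{for $i<j<k<l<i+r$}\\
      && \mbox{or $i<k<l<j<i+r$},\\
(N_2) & a_{j,k}a_{i,j}=a_{i,j}a_{i,k}=a_{i,k}a_{j,k} & \mbox{for $i<j<k<i+r$},\\
(N_3) & a_{i,j}y_k=y_k\,a_{i+e-1,\,j+e-1} & \mbox{for $i<j<k<i+r$},\\
(N_4) & a_{i,j}y_i=a_{j,i+r}y_j=y_j\,a_{i+e-1,\,j+e-1} & \mbox{for $i<j<i+r$}.
\end{array}$
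\end{itemize}
In these generators, $\lambda=a_{r-1,r}\cdots a_{2,3}a_{1,2}\,y_1$.
\end{theorem}

For $e=1$ this is the dual presentation of $B(\BB_r)$.
For $e=r=2$, writing $a=a_{1,2}$ and $a'=a_{2,3}$, we get
$$
B(4,2,2)=\langle\, a,a',y_1,y_2\mid ay_1=y_1a=a'y_2=y_2a'\,\rangle,
$$
which is the direct product of $\langle\lambda\rangle$ with the free group on $a$ and $a'$.
In general, adding $1$ to all the indices preserves the relations,
and so defines an automorphism of order $r$ of the monoid and of the group.

\subsection{Twisting a Garside structure}

In this subsection, $(G,G^+,\Delta)$ is any Garside group, $\kappa(g)=\Delta^{-1}g\Delta$,
and $\chi\colon G\to\Z$ is a homomorphism.
Let $n$ be an integer such that $e=1+n\chi(\Delta)$ is nonzero. Define
$$
H=\chi^{-1}(e\Z),\qquad \theta(g)=g\,\Delta^{n\chi(g)}\quad\mbox{for $g\in G$},\qquad H^+=\theta(G^+).
$$

\begin{theorem}\label{thm:twist}
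The triple $(H,H^+,\Delta^e)$ is a Garside group.
The map $\theta$ is an isomorphism of posets $(G,\le_L)\to(H,\le_L)$, where each group is ordered by its own monoid.
It maps the atoms onto the atoms, and the simple elements onto the simple elements.
\end{theorem}

Pulled back by $\theta$, the product of $H$ becomes $(g,h)\mapsto g\,\kappa^{-n\chi(g)}(h)$.
Twisting a graded product by an automorphism in this way is a standard device for graded algebras;
see Zhang~\cite{Zha96}. What matters here is that the twisted group is a subgroup of the original one.

\begin{proof}
We have $\chi(\theta(g))=e\chi(g)$.
It follows that $\theta$ is a bijection from $G$ onto $H$, with inverse $h\mapsto h\Delta^{-n\chi(h)/e}$.
Since $\chi\circ\kappa=\chi$, for all $g,h\in G$ we have
\begin{equation}\label{eq:prod}
\theta(g)\,\theta\bigl(\kappa^{n\chi(g)}(h)\bigr)
=g\Delta^{n\chi(g)}\cdot\Delta^{-n\chi(g)}h\Delta^{n\chi(g)}\cdot\Delta^{n\chi(h)}
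=\theta(gh).
\end{equation}
As $\kappa(G^+)=G^+$ and $\theta(1)=1$, this shows that $H^+$ is a submonoid of $H$.
In particular it is cancellative.
Let $\le_L$ and $\le_R$ be the relations on $H$ defined by $H^+$,
and let $D$ be the set of simple elements of $G$.

\begin{claim}{Claim 1}
For $g,h\in G$, we have $g\le_L h$ if and only if $\theta(g)\le_L\theta(h)$.
\end{claim}

Indeed, replacing $h$ by $g^{-1}h$ in \eqref{eq:prod} gives
\begin{equation}\label{eq:left}
\theta(g)^{-1}\theta(h)=\theta\bigl(\kappa^{n\chi(g)}(g^{-1}h)\bigr),
\end{equation}
and the right-hand side is in $H^+$ exactly when $g^{-1}h\in G^+$.

\begin{claim}{Claim 2}
The map $\theta'(g)=\Delta^{n\chi(g)}g$ is a bijection $G\to H$ with $\theta'(G^+)=H^+$ and $\theta'(D)=\theta(D)$.
For $g,h\in G$, we have $g\le_R h$ if and only if $\theta'(g)\le_R\theta'(h)$.
\end{claim}

Indeed, $\theta'=\theta\circ\sigma$, where $\sigma(g)=\kappa^{-n\chi(g)}(g)$.
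The map $\sigma$ has the inverse $g\mapsto\kappa^{n\chi(g)}(g)$, and both maps preserve $G^+$ and $D$.
This proves the first assertion. The second follows from
$$
\theta'(h)\theta'(g)^{-1}=\Delta^{n\chi(h)}hg^{-1}\Delta^{-n\chi(g)}
=\theta'\bigl(\kappa^{-n\chi(g)}(hg^{-1})\bigr).
$$

\medskip
By the two claims, left and right divisibility are lattice orders on $H^+$.
A decomposition of $\theta(g)$ into $k$ nontrivial factors of $H^+$ is the same thing as
a strictly increasing $\le_L$-chain of length $k$ from $1$ to $\theta(g)$.
By Claim~1, it corresponds to a decomposition of $g$ into $k$ nontrivial factors of $G^+$.
Hence $k$ is bounded, and the atoms of $H^+$ are the images of those of $G^+$.
Since $\theta(\Delta)=\theta'(\Delta)=\Delta^e$, the left divisors of $\Delta^e$ form the finite set $\theta(D)$,
and its right divisors form the set $\theta'(D)=\theta(D)$.
This set generates $H^+$, by~\eqref{eq:prod} and because $\kappa(D)=D$.
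Therefore $H^+$ is a Garside monoid with Garside element $\Delta^e$.

Finally, write a given $g\in G$ as $g_1^{-1}g_2$ with $g_1,g_2\in G^+$, and put $h_i=\kappa^{-n\chi(g_1)}(g_i)$.
Then $\theta(g)=\theta(h_1)^{-1}\theta(h_2)$ by~\eqref{eq:left}.
So $H$ is the group of fractions of $H^+$.
\end{proof}

\begin{remark}
The theorem applies to other groups too.
In the Birman--Ko--Lee structure on the braid group on $p+1$ strings~\cite{BKL98},
the Garside element has exponent sum $p$.
Hence the braids whose exponent sum is a multiple of $e$ form a Garside group whenever $e\ge1$ and $e\equiv\pm1\pmod p$.
\end{remark}

\subsubsection{Presentation of the twisted monoid}

Let $X$ be the set of atoms of $G^+$, and let $\kappa$ act on words in $X$ letter by letter.
To a word $w=x_1\cdots x_p$ in $X$ we associate the following word in $\theta(X)$:
$$
\Theta(w)=\theta(x_1)\;\theta\bigl(\kappa^{n\chi(x_1)}(x_2)\bigr)\cdots
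\theta\bigl(\kappa^{n\chi(x_1\cdots x_{p-1})}(x_p)\bigr).
$$

\begin{lemma}\label{lem:pres}
Suppose that $\langle X\mid R\rangle$ is a presentation of the monoid $G^+$ with $\kappa(R)=R$.
Then the generators $\theta(X)$ and the relations $\Theta(u)=\Theta(u')$, for $(u=u')\in R$,
form a presentation of the monoid $H^+$ and of the group $H$.
\end{lemma}

\begin{proof}
The map $\Theta$ is a bijection from the words in $X$ onto the words in $\theta(X)$,
since one can solve for $x_1,x_2,\ldots$ in turn.
By \eqref{eq:prod}, if $w$ represents $g$ then $\Theta(w)$ represents $\theta(g)$.
Thus $\Theta(w)$ and $\Theta(w')$ are equal in $H^+$ if and only if $w$ and $w'$ are equal in $G^+$.
In particular the stated relations hold.

To see that they suffice, we only need to consider words $w=w_1uw_2$ and $w'=w_1u'w_2$ with $(u=u')\in R$.
Put $k=n\chi(w_1)$ and $l=n\chi(w_1u)=n\chi(w_1u')$. Then, as words,
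$$
\Theta(w)=\Theta(w_1)\,\Theta(\kappa^k(u))\,\Theta(\kappa^l(w_2)),\qquad
\Theta(w')=\Theta(w_1)\,\Theta(\kappa^k(u'))\,\Theta(\kappa^l(w_2)).
$$
These differ by one of the stated relations, because $\kappa^k(R)=R$.
A presentation of $H^+$ is also a presentation of its group of fractions.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}
\label{sssec:proof}

Apply Theorem~\ref{thm:twist} to $(B(\BB_r),B^*(\BB_r),\eps)$ with $\chi=\wind$ and $n=e-1$.
Since $\wind(\eps)=1$, we have $1+n\chi(\eps)=e$.
(This is where the dual structure is needed: the classical Garside element $\eps^r$ has winding number $r$,
and would only give the cases $e\equiv\pm1\pmod r$.)
By Theorem~\ref{thm:known}(1), $H=B(de,e,r)$. By \eqref{eq:wd},
$$
\theta(a_{i,j})=a_{i,j},\qquad \theta(c_i)=y_i,\qquad \theta(\eps)=\lambda .
$$
So the atoms of $H^+$ are the $a_{i,j}$ and the $y_i$, and $H^+=B^*(de,e,r)$.
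The assertions about the simple elements and the height now follow from Theorems~\ref{thm:twist} and~\ref{thm:dual}.

By \eqref{eq:shift}, the set of relations $(D_1)$--$(D_4)$ is invariant under $\kappa$, and
$$
\Theta(a_{i,j}a_{k,l})=a_{i,j}a_{k,l},\qquad
\Theta(a_{i,j}c_k)=a_{i,j}y_k,\qquad
\Theta(c_ka_{i,j})=y_k\,a_{i+e-1,\,j+e-1}.
$$
Hence Lemma~\ref{lem:pres} turns $(D_1)$--$(D_4)$ into $(N_1)$--$(N_4)$.
Finally, $\lambda=(b_r\cdots b_2)(b_1\eps^{e-1})=a_{r-1,r}\cdots a_{1,2}\,y_1$. \qed

\subsection{The reflection group $G(de,e,r)$}

In this subsection we write $\pi=\pi_{de}$.

\subsubsection{Presentation of $G(de,e,r)$}

The generators of Brou\'e, Malle and Rouquier are expressed in the new ones as follows.
We have $t_0=a_{1,2}$ and $s_j=a_{j-1,j}$, and $t_1=a_{2,r+1}$ by $(D_4)$.
Put
$$
\beta_k=\kappa^{-k}(b_r\cdots b_2)=a_{r-1-k,\,r-k}\cdots a_{2-k,\,3-k}\,a_{1-k,\,2-k}.
$$
Then $\eps^{k+1}=\eps^k\beta_0b_1=\beta_k\eps^kb_1$.
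By induction, $\eps^e=\beta_{e-1}\cdots\beta_0\,b_1^e$, that is,
\begin{equation}\label{eq:z}
z=(\beta_{e-1}\cdots\beta_1\beta_0)^{-1}\lambda .
\end{equation}
Each $\pi(a_{i,j})$ is an involution. Hence Theorem~\ref{thm:known}(2) gives the following.

\begin{corollary}
The group $G(de,e,r)$ is presented by the generators and relations of Theorem~\ref{thm:main},
together with $a_{i,j}^2=1$ for all $i<j<i+r$ and $z^d=1$, where $z$ is given by~\eqref{eq:z}.
\end{corollary}

\subsubsection{The simple elements as an interval}

Like the dual braid monoid of a well-generated group,
the monoid $B^*(de,e,r)$ can be recovered from the reflection group.
Give the weight $1$ to each letter $a_{i,j}$ and the weight $r$ to each letter $y_i$.
For $g\in G(de,e,r)$, let $|g|$ be the least total weight of a positive word in these letters whose image is $g$.
Write $g\preceq h$ if $|g|+|g^{-1}h|=|h|$, and let
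$$
I=\{\,g\in G(de,e,r)\mid g\preceq\pi(\lambda)\,\}.
$$

\begin{theorem}\label{thm:interval}
The map $\pi$ is an isomorphism from the poset of simple elements of $B^*(de,e,r)$, ordered by $\le_L$,
onto $(I,\preceq)$.
The monoid $B^*(de,e,r)$ is presented by generators $[g]$ for $g\in I$,
with the relations $[1]=1$ and $[g][h]=[gh]$ whenever $g\preceq gh\preceq\pi(\lambda)$.
\end{theorem}

We need a lemma on the dual monoid of type $\BB_r$.

\begin{lemma}\label{lem:one-c}
Let $m\ge 2$. Let $w$ be a positive word in the atoms of $B^*(\BB_r)$ with exactly one letter of the form $c_k$
and at most $r-1$ other letters. If $\pi_m(w)=\pi_m(\eps)$, then $w$ represents $\eps$.
\end{lemma}

\begin{proof}
Write $w=w'c_kw''$.
The conjugate of a diagonal matrix by a monomial matrix depends only on the underlying permutation of the latter.
So by \S\ref{sssec:images} there is an index $l$ such that
$$
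\pi_q(w)=\pi_q(w'w''c_l)\qquad\mbox{for all $q\ge2$}.
$$
Since $\kappa$ fixes $\eps$, we may replace $w$ by $\kappa^{1-l}(w)$ and assume that $l=1$.
Then $\pi_m(w'w'')=\pi_m(b_r\cdots b_2)$.
This is the permutation matrix of an $r$-cycle, so its fixed space is the line $L$ spanned by $(1,\ldots,1)$.

The letters of $w'w''$ are mapped by $\pi_m$ to at most $r-1$ reflections,
and the intersection of their hyperplanes is contained in $L$.
Hence there are exactly $r-1$ letters, and this intersection equals $L$.
By \S\ref{sssec:images}, each of the letters is an $a_{i,j}$ with $1\le i<j\le r$,
and so has the same image under $\pi_2$ as under $\pi_m$.
Therefore $\pi_2(w)=\pi_2(w'w''c_1)=\pi_2(\eps)$, and Theorem~\ref{thm:dual}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
The relations $(N_1)$--$(N_4)$ preserve the weight.
So the weight defines an additive function $\omega$ on $B^*(de,e,r)$, and $\omega(\lambda)=2r-1$.

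\begin{claim}{Claim}
If $x\in B^*(de,e,r)$ satisfies $\pi(x)=\pi(\lambda)$ and $\omega(x)\le 2r-1$, then $x=\lambda$.
\end{claim}

The product of the nonzero entries of $\pi(x)$ is $\zeta_{de}^{\wind(x)}$, and it equals $\zeta_{de}^e\ne1$.
So a word for $x$ contains some letter $y_i$.
By the bound on the weight, it contains exactly one such letter and at most $r-1$ others.
It is therefore $\Theta(w)$ for a word $w$ of the kind considered in Lemma~\ref{lem:one-c}, and $x=w\eps^{e-1}$.
Hence $\pi(w)=\pi(\eps)$, so $w$ represents $\eps$ and $x=\lambda$. This proves the claim.

\medskip
Thus the words of least weight for $\pi(\lambda)$ are exactly the positive words representing $\lambda$.
A factor of a word of least weight has least weight.
Hence $|\pi(s)|=\omega(s)$ for every simple element $s$,
and $\pi(s)\preceq\pi(t)\preceq\pi(\lambda)$ whenever $s\le_L t$ are simple.

Conversely, let $g\preceq h\preceq\pi(\lambda)$.
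Concatenating words of least weight for $g$, $g^{-1}h$ and $h^{-1}\pi(\lambda)$,
we get a word of least weight for $\pi(\lambda)$, that is, a word for $\lambda$.
So $g=\pi(s)$ and $h=\pi(t)$ for some simple elements $s\le_L t$.

If $s$ and $t$ are simple and $\pi(s)=\pi(t)$, then $\omega(s)=\omega(t)$.
The claim applies to $x=s\,(t^{-1}\lambda)$ and gives $s=t$.
This proves the first assertion.
The second follows, because a Garside monoid is presented by its simple elements
and the relations $s\cdot s'=ss'$ in which $ss'$ is simple~\cite{DDGKM15}.
\end{proof}

\section{Applications and classification}
\label{sec:appl}

\subsection{Garside elements and heights}

It was observed in~\cite[\S4.4]{CLL15} that $B(de,e,r)$ behaves like the braid group of a well-generated group
as regards periodic elements, but that a dual Garside element was missing.
Theorem~\ref{thm:main} shows that $\lambda$ plays this role. It also implies the following.

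\begin{corollary}\label{cor:elements}
An element of $B(de,e,r)$ is the Garside element of some Garside structure on $B(de,e,r)$
if and only if it is nontrivial and periodic.
\end{corollary}

\begin{proof}
The condition is clearly necessary.
Conversely, by Theorem~\ref{thm:known}(5), a nontrivial periodic element is $x^{-1}\lambda^kx$
with $x\in B(de,e,r)$ and $k\ne0$.
It is a Garside element of the monoid $M=x^{-1}B^*(de,e,r)\,x$ if $k>0$, and of $M^{-1}$ if $k<0$.
\end{proof}

\begin{proposition}\label{prop:height}
Every Garside structure on $B(de,e,r)$ has height at least $r$.
If all its atoms are braid reflections, then its height is at least $e(r-1)+1$.
\end{proposition}

\begin{proof}
A Garside group of height $h$ has a $K(\pi,1)$ of dimension $h$~\cite{CMW04},
and $B(de,e,r)$ has homological dimension $r$~\cite[Proposition~1.1]{CM14}. This gives the first bound.

By Theorem~\ref{thm:known}(2), there is a homomorphism $\ell\colon B(de,e,r)\to\Z$ which takes the value $1$ on
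all braid reflections, and $\ell(\lambda)=e(r-1)+1$.
If the atoms are braid reflections and $\Delta$ is the Garside element, then the height is $\ell(\Delta)$.
Since $\Delta$ is conjugate to a power of $\lambda$, this positive number is a multiple of $\ell(\lambda)$.
\end{proof}

So the structure of Theorem~\ref{thm:main} has minimal height,
and for $e\ge2$ no structure of that height is generated by braid reflections.
We do not know what happens at greater heights.

\bigskip\noindent
\textbf{Question.}\ \
For $e\ge2$ and $r\ge3$, does $B(de,e,r)$ have a Garside structure all of whose atoms are braid reflections?

\subsection{Classification up to isomorphism}
\label{ssec:iso}

Callegaro and Marin~\cite{CM14} studied the isomorphism problem for irreducible complex braid groups.
For the family $B(de,e,r)$ their answer is partial.
The rank $r$ is an invariant, the condition $e'\equiv\pm e\pmod r$ is sufficient for an isomorphism,
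and the condition $e\wedge r=e'\wedge r$ is necessary.
We show that the sufficient condition is also necessary.

\begin{theorem}\label{thm:iso}
Let $d,d',r,r'\ge2$ and $e,e'\ge1$.
The groups $B(de,e,r)$ and $B(d'e',e',r')$ are isomorphic if and only if $r=r'$ and $e'\equiv\pm e\pmod r$.
\end{theorem}

In particular there are exactly $\lfloor r/2\rfloor+1$ isomorphism classes in rank $r$.
The Garside structures recalled in the introduction account for two of them.

\subsubsection{Interpretation as mapping classes}

Fix $r$, and write $H_e=B(de,e,r)$ and $\lambda_e=\eps^e$.
Since $\wind(\lambda_e)=e$ and $\eps^r$ is central, we have
\begin{equation}\label{eq:semi}
H_e=K\rtimes\langle\lambda_e\rangle,\qquad
\lambda_e^{-1}g\lambda_e=\kappa^e(g)\quad\mbox{for $g\in K$},\qquad \kappa^r=\mathrm{id}.
\end{equation}

Let $\Sigma$ be the Riemann sphere with $r+2$ marked points, namely $0$, $\infty$ and the $r$-th roots of unity.
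Let $\Mod^\pm(\Sigma)$ be its extended mapping class group, whose elements may permute the marked points
and reverse the orientation.
The group $B(\BB_r)$ is the group of braids on $r+1$ strings whose first string is pure, and $\eps^r$ is the full twist.
Put the first string at $0$, and cap off the disk with a disk marked at $\infty$.
This identifies $\Gamma_1=B(\BB_r)/\langle\eps^r\rangle$ with the subgroup of $\Mod^\pm(\Sigma)$
of orientation-preserving classes that fix $0$ and $\infty$,
in such a way that $\eps$ becomes a rotation $\rho$ of angle $\pm2\pi/r$ about $0$
(see~\cite[Chapter~9]{FM12} and~\cite{KP02}).

Let $\Gamma_e$ be the image of $H_e$ in $\Gamma_1$. It has finite index in $\Mod^\pm(\Sigma)$.
Since $H_e\cap\langle\eps^r\rangle$ is generated by $\lambda_e^{r/(e\wedge r)}$,
Theorem~\ref{thm:known}(4) shows that $\Gamma_e$ is the quotient of $H_e$ by its center.

\begin{theorem}[Korkmaz~\cite{Kor99}]\label{thm:korkmaz}
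For a sphere with at least five marked points, every isomorphism between two finite index subgroups
of the extended mapping class group is the restriction of an inner automorphism of that group.
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:iso}}
\label{sssec:pf-iso}

If $r=r'$ and $e'\equiv\pm e\pmod r$, then by \eqref{eq:semi} the identity of $K$ extends to an isomorphism
$H_e\to H_{e'}$ with $\lambda_e\mapsto\lambda_{e'}^{\pm1}$.

Conversely, suppose that the two groups are isomorphic.
Comparing homological dimensions gives $r=r'$. Let $f\colon H_e\to H_{e'}$ be an isomorphism.

Suppose first that $r=2$. The only relations in Theorem~\ref{thm:main} are then those of type $(N_4)$.
In the abelianization they reduce to $a_{1,2}=a_{2,3}$ and $y_1=y_2$ if $e$ is odd,
and to $a_{1,2}y_1=a_{2,3}y_2$ if $e$ is even.
So the abelianization of $H_e$ is $\Z^2$ in the first case and $\Z^3$ in the second. Hence $e\equiv e'\pmod 2$.

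From now on, let $r\ge3$.

\begin{claim}{Claim}
There exists $F\in\Mod^\pm(\Sigma)$ such that $F\rho^eF^{-1}=\rho^{\pm e'}$.
\end{claim}

\begin{proof}[Proof of Claim]
Isomorphisms preserve periodicity.
By Theorem~\ref{thm:known}(5), $f(\lambda_e)$ is conjugate to some $\lambda_{e'}^k$,
and $f^{-1}(\lambda_{e'})$ is conjugate to some $\lambda_e^l$.
Then $\lambda_e$ is conjugate to $\lambda_e^{kl}$, and comparing winding numbers gives $kl=1$.
After composing $f$ with an inner automorphism, we may assume that $f(\lambda_e)=\lambda_{e'}^{\pm1}$.
Passing to the quotients by the centers, we obtain an isomorphism $\Gamma_e\to\Gamma_{e'}$ which sends
$\rho^e$ to $\rho^{\pm e'}$. As $r+2\ge5$, Theorem~\ref{thm:korkmaz} provides $F$.
\end{proof}

The class $\rho$ has order $r$. So by the claim, if $r$ divides one of $e$ and $e'$, then it divides both, and we are done.
Otherwise, $0$ and $\infty$ are the only marked points fixed by $\rho^e$, and likewise for $\rho^{\pm e'}$.
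Hence $F$ preserves the set $\{0,\infty\}$. The four maps
$$
x\mapsto x,\qquad x\mapsto 1/x,\qquad x\mapsto\bar x,\qquad x\mapsto 1/\bar x
$$
preserve the set of marked points, and they realize all four possible actions on $\{0,\infty\}$ and on the orientation.
Therefore $F=\gamma\iota$, where $\gamma\in\Gamma_1$ and $\iota$ is one of these maps.
In each case $\iota\rho\iota^{-1}=\rho^{\pm1}$.
It follows that $\rho^{e'}$ is conjugate in $\Gamma_1$ to $\rho^{e}$ or to $\rho^{-e}$.

Since $\wind(\eps^r)=r$, the winding number induces a homomorphism $\Gamma_1\to\Z/r$, and this sends $\rho$ to $1$.
We conclude that $e'\equiv\pm e\pmod r$. \qed

\subsection{Profinite completions}

Marin~\cite[Question~3]{Mar12} asked whether complex braid groups can be distinguished by their profinite completions;
see also~\cite[\S1.2]{HNRSV26}. There are two recent results in this direction.

\smallskip
\begin{enumerate}
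\item
(Gavazzi, Haladjian and Paris~\cite{GHP26}; Hughes, Ng, Ragosta, Scherich and Verberne~\cite{HNRSV26})
Irreducible Artin groups of spherical type are distinguished from one another by their profinite completions.
\item
(Nyberg-Brodda~\cite{Nyb26})
A braid group on at least four strings is not determined by its profinite completion
among finitely presented residually finite groups.
\end{enumerate}
\smallskip

We show that the answer to Marin's question is negative.
The way in which the isomorphisms below are produced, by changing the generator of a finite cyclic action,
is classical. It goes back to Baumslag~\cite{Bau74}, and Hempel~\cite{Hem14} used it for surface bundles.

\begin{theorem}\label{thm:profinite}
For $d,r\ge2$ and $e,e'\ge1$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $e\wedge r=e'\wedge r$;
\item[(b)] $B(de,e,r)\times\Z$ and $B(de',e',r)\times\Z$ are isomorphic;
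\item[(c)] the profinite completions of $B(de,e,r)$ and $B(de',e',r)$ are isomorphic.
\end{enumerate}
\end{theorem}

We use the following standard facts~\cite{RZ10}.
If $N$ is finitely generated, the profinite completion of $N\rtimes Q$ is $\widehat N\rtimes\widehat Q$.
An open subgroup of a free profinite group of finite rank at least two is again such a group,
and it has trivial center.

\begin{lemma}\label{lem:center}
Let $r\ge3$. Then the abelianization of $\Gamma_e$ is $\Z\times\Z/q$, where $q=r/(e\wedge r)$,
and $\widehat{\Gamma}_e$ is the quotient of $\widehat{H}_e$ by its center.
\end{lemma}

\begin{proof}
By \eqref{eq:semi} and Theorem~\ref{thm:known}(4), $\Gamma_e\cong K\rtimes\Z/q$.
By Theorem~\ref{thm:known}(3), the abelianization of $K$ is $\Z$, and $\kappa$ acts trivially on it.
This proves the first assertion.

The kernel of $\widehat{H}_e\to\widehat{\Gamma}_e$ is the closure of the center of $H_e$, so it is central.
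It remains to show that $\widehat{\Gamma}_e$ has trivial center.
The action on the roots of unity maps $\Gamma_e$ onto the symmetric group $\mathfrak S_r$,
and the kernel has finite index in the pure mapping class group $\PMod(\Sigma)$.
The latter group is the quotient of the pure braid group on $r+1$ strings by its center,
and is an iterated semidirect product of free groups of ranks $r,r-1,\ldots,2$ (see~\cite[\S9.3]{FM12}).
The kernel of $\widehat{\Gamma}_e\to\mathfrak S_r$ is an open subgroup of its profinite completion.
It therefore has a normal series whose factors are open subgroups of nonabelian free profinite groups.
These factors have trivial center, and so does $\mathfrak S_r$.
An extension of groups with trivial center has trivial center, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profinite}]
Suppose that (a) holds.
By \eqref{eq:semi}, $H_e\times\Z\cong K\rtimes\Z^2$, where $(i,j)\in\Z^2$ acts as $\kappa^{ei}=\kappa^{ei+rj}$.
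After a change of basis of $\Z^2$, the linear form $ei+rj$ becomes $(e\wedge r)\,i$.
Hence $H_e\times\Z\cong H_{e\wedge r}\times\Z$, which gives (b).

Next, $e$ and $e'$ generate the same subgroup of $\Z/r$, so $e'\equiv ue\pmod r$ for some unit $u$ of $\Z/r$.
Lift $u$ to a unit $\hat u$ of the ring $\widehat\Z$.
Since $K$ is finitely generated, $\widehat{H}_e=\widehat K\rtimes\widehat\Z$,
where $x\in\widehat\Z$ acts as $\kappa^{ex\bmod r}$.
The identity of $\widehat K$ and the automorphism $x\mapsto\hat ux$ of $\widehat\Z$
therefore combine to an isomorphism $\widehat{H}_{e'}\to\widehat{H}_e$. This gives (c).

Conversely, suppose that (b) or (c) holds.
Then the abelianizations of $H_e$ and $H_{e'}$ have the same rank.
If $r=2$, this implies (a) by the computation in \S\ref{sssec:pf-iso}.
If $r\ge3$, pass to the quotients by the centers.
In case (b) we get $\Gamma_e\cong\Gamma_{e'}$,
and in case (c) we get $\widehat{\Gamma}_e\cong\widehat{\Gamma}_{e'}$ by Lemma~\ref{lem:center}.
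In both cases, comparing the torsion subgroups of the abelianizations gives $r/(e\wedge r)=r/(e'\wedge r)$.
\end{proof}

\begin{corollary}
Let $r=5$ or $r\ge7$. Then there is an $e$ such that the Garside group $B(2e,e,r)$ is not isomorphic to
the Artin group $B(\BB_r)$ but has the same profinite completion.
For example, this holds for $B(4,2,5)$ and $B(\BB_5)$.
\end{corollary}

\begin{proof}
For these values of $r$, the ring $\Z/r$ has a unit other than $\pm1$.
Let $e\ge1$ represent such a unit, and apply Theorems~\ref{thm:main}, \ref{thm:iso} and~\ref{thm:profinite} with $e'=1$.
\end{proof}

\end{document}
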